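\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of eigenvector convergence for minors of unitarily invariant infinite random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unitarily invariant laws on infinite Hermitian matrices were classified by Pickrell \cite{Pic91} and by Olshanski and Vershik \cite{OV96}. Under any of them, the extreme eigenvalues of the $n\times n$ minor, divided by $n$, have almost sure limits \cite{BO01}. Najnudel \cite{Naj18} proved that the entries of the corresponding spectral projections, multiplied by $n$, converge as well. We give a short proof of Najnudel's theorem, eigenvalues included. It consists of one estimate on the entries of the powers of the minors, obtained by induction on the exponent, followed by the method of moments.
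\end{abstract}

\section*{Introduction}

Let $M=(m_{a,b})_{a,b\geq 1}$ be an infinite random Hermitian matrix, and let $M_n$ be its top-left $n\times n$ minor. The law of $M$ is called {\it central} if it is unchanged when $M$ is conjugated by a unitary matrix acting on finitely many coordinates. By the work of Pickrell \cite{Pic91} and of Olshanski and Vershik \cite{OV96}, central measures are mixtures of explicit {\it ergodic measures}. Under an ergodic measure, $M$ is the sum of a scalar matrix, a multiple of the Gaussian Unitary Ensemble, and a series of centered rank one matrices with square-summable real coefficients $(x_\ell)_{\ell\geq 1}$. Borodin and Olshanski \cite{BO01} showed that these coefficients are the almost sure limits of the extreme eigenvalues of $M_n/n$.

For eigenvectors, Maples, Najnudel and Nikeghbali \cite{MNN19} obtained an almost sure convergence for a coupling of the Circular Unitary Ensembles, which corresponds, through the Cayley transform, to one particular central measure. Najnudel \cite{Naj18} then treated all central measures. The entries of the spectral projections are of order $1/n$, so an approximation of $M_n/n$ in operator norm does not by itself determine their asymptotics. The proof in \cite{Naj18}, which is the only one we know, proceeds in several stages. It settles the finite rank case, bounds the operator norm of the remainder, compares the spectral subspaces before and after truncation, and finally returns to the entries by means of estimates on Haar unitary matrices.

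The purpose of the present paper is to give a proof in which none of these stages is needed. We work with the entries from the start, and we show that, for $k\geq 3$, the matrix $n^{1-k}M_n^k$ is entrywise close to the series of rank one matrices in which each $x_\ell$ is replaced by $x_\ell^k$. For $k=2$ there is one additional diagonal term. Passing from $k$ to $k+1$ only requires averaging conditionally independent variables. These entries are the moments of the spectral measures under study, so the theorem follows. All the ergodic measures are handled at once, and the convergence of the eigenvalues comes from the same estimate by taking the trace.

The ideas behind this argument have several precedents. Moments are the main tool of \cite{OV96}, where the method is credited to Vershik and Kerov, and the limiting power sums of the eigenvalues found below are well known: see \cite{AN19,Ass22}. Assiotis, Gunes, Keating and Wei \cite{AGKW24} obtain the convergence of the coefficients of the characteristic polynomial of $M_n/n$ from a law of large numbers for exchangeable arrays. When there is no Gaussian component, the off-diagonal entries of $M$ are the values of a Hilbert--Schmidt kernel at independent random points. Eigenvalues and spectral projections of such matrices were studied by Koltchinskii and Gin\'e \cite{KG00} and by Koltchinskii \cite{Kol98}. From this point of view, our estimate compares the powers of the matrix with the classical iterated kernels, as is done for traces in the theory of graph limits \cite{Lov12}. Weighting the atoms of a measure so that the missing mass appears at the origin is also a known device, used for the Thoma measure in \cite{KOO98}. Our contribution is the entrywise induction of Section \ref{sectionpowers} and the resulting proof of the theorem of \cite{Naj18}.

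\section{The central measures and statement of the theorem}

Let $(G_{a,b})_{a,b\geq 1}$ be an infinite matrix from the Gaussian Unitary Ensemble: it is Hermitian, and its entries on and above the diagonal are independent centered Gaussian variables with $\mathbb{E}[|G_{a,b}|^2]=1$. Let $(\xi_a^{(\ell)})_{a,\ell\geq 1}$ be i.i.d.\ standard complex Gaussian variables, with $\mathbb{E}[|\xi_a^{(\ell)}|^2]=1$, independent of $G$. A {\it parameter} $\alpha$ consists of $\gamma_1\in\mathbb{R}$, $\gamma_2\geq 0$, and a square-summable sequence $(x_\ell)_{\ell \geq 1}$ of non-zero real numbers, which may be infinite, finite or empty. To such a parameter we associate the matrix with entries
\begin{equation}\label{model}
m_{a,b}=\gamma_1\delta_{a,b}+\sqrt{\gamma_2}\,G_{a,b}+\sum_{\ell\geq 1}x_\ell\Big(\xi_a^{(\ell)}\overline{\xi_b^{(\ell)}}-\delta_{a,b}\Big).
\end{equation}
The terms of the series are independent and centered, with summable variances, so it converges almost surely. The classification \cite{Pic91,OV96,BO01}, in the form recalled in \cite[Proposition 1.1]{Naj18}, reads as follows. It is the only result on central measures that we use.

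\begin{proposition}\label{classification}
Every central measure is the law of the matrix \eqref{model} for some random parameter $\alpha$, independent of $G$ and of the variables $\xi_a^{(\ell)}$.
\end{proposition}

For an eigenvalue $\lambda$ of $M_n$, let $\Pi_{n,\lambda}$ be the orthogonal projection on the corresponding eigenspace. For $1\leq a,b\leq n$, we consider the measures
$$\Lambda_n:=\sum_{\lambda\in\operatorname{Spec}(M_n)}\operatorname{Tr}(\Pi_{n,\lambda})\,\delta_{\lambda/n},\qquad
\Sigma_{n,a,b}:=\sum_{\lambda\in\operatorname{Spec}(M_n)}n\,(\Pi_{n,\lambda})_{a,b}\,\delta_{\lambda/n}.$$
The first one counts the eigenvalues of $M_n/n$ with multiplicity, and the second one records the coordinates of the eigenvectors. The following is the main theorem of \cite{Naj18}.

\begin{theorem}\label{main}
Let $M$ be an infinite random Hermitian matrix with a central law. Almost surely, there exist an atomic measure $\Lambda_\infty$ and atomic complex measures $(\Sigma_{\infty,a,b})_{a,b\geq 1}$ on $\mathbb{R}\setminus\{0\}$, with finitely many atoms outside each neighborhood of zero, such that
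$$\Lambda_n(I)\underset{n\to\infty}{\longrightarrow}\Lambda_\infty(I),\qquad
\Sigma_{n,a,b}(I)\underset{n\to\infty}{\longrightarrow}\Sigma_{\infty,a,b}(I)$$
for all $a,b\geq 1$ and all intervals $I$, bounded or not, which lie in $\mathbb{R}_+$ or in $\mathbb{R}_-$ and whose boundary contains neither zero nor an atom of $\Lambda_\infty$. Each $\Sigma_{\infty,a,b}$ has the same support as $\Lambda_\infty$. If $M$ is given by \eqref{model}, then
\begin{equation}\label{limits}
\Lambda_\infty=\sum_{\ell\geq 1}\delta_{x_\ell},\qquad
\Sigma_{\infty,a,b}=\sum_{\ell\geq 1}\xi_a^{(\ell)}\overline{\xi_b^{(\ell)}}\,\delta_{x_\ell}.
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{Naj18}, the limiting measures are only evaluated on sets at positive distance from zero. The statement there describes $\Sigma_{\infty,a,b}$ as non-zero. In view of \eqref{limits}, this presupposes that the sequence $(x_\ell)$ is not empty, and it then follows from the assertion on the supports.
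\end{remark}

As observed in \cite{Naj18}, the theorem gives the convergence of individual eigenvectors at the simple points of the sequence $(x_\ell)$. We recall the deduction.

\begin{proposition}
Let $M$ be given by \eqref{model} for a fixed parameter, and assume that the value $x_\ell$ occurs only once in the sequence. Let $I$ be a compact interval with $x_\ell$ in its interior, containing neither zero nor any other point of the sequence. Almost surely, for $n$ large, $M_n/n$ has exactly one eigenvalue in $I$, and this eigenvalue is simple. If $V_n$ is a corresponding eigenvector, with norm $\sqrt n$ and $(V_n)_1\geq 0$, then for all $a\geq 1$,
$$(V_n)_a\underset{n\to\infty}{\longrightarrow}\xi_a^{(\ell)}\,\overline{\xi_1^{(\ell)}}\,/\,|\xi_1^{(\ell)}|.$$
\end{proposition}

\begin{proof}
The integer $\Lambda_n(I)$ tends to $1$, so it is eventually equal to $1$. Then $(V_n)_a(V_n)_1=\Sigma_{n,a,1}(I)$ tends to $\xi_a^{(\ell)}\overline{\xi_1^{(\ell)}}$. The case $a=1$ shows that $(V_n)_1$ tends to $|\xi_1^{(\ell)}|$, which is almost surely non-zero, and we divide.
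\end{proof}

We prove the estimate on the powers of $M_n$ in the next section, and we deduce Theorem \ref{main} in the last one.

\section{Preliminary estimate on the powers of the minors}\label{sectionpowers}

In this section, $M$ is given by \eqref{model} for a fixed parameter $\alpha$, and $\|\cdot\|_p$ denotes the $L^p$ norm of a random variable, for $2\leq p<\infty$.

The Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT97} states that independent centered variables $Z_1,\dots,Z_N\in L^p$ satisfy
$\mathbb{E}[|\sum_j Z_j|^p]\leq C_p^p\,\mathbb{E}[(\sum_j|Z_j|^2)^{p/2}]$, where $C_p$ depends only on $p$. By the triangle inequality in $L^{p/2}$, it implies
\begin{equation}\label{MZ}
\Big\|\sum_{j=1}^N Z_j\Big\|_p\leq C_p\Big(\sum_{j=1}^N\|Z_j\|_p^2\Big)^{1/2}.
\end{equation}
The first inequality can be applied conditionally and then averaged. Hence \eqref{MZ} also holds when the $Z_j$ are independent and centered conditionally on some $\sigma$-algebra.

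We define $h^{(1)}_{a,b}:=m_{a,b}$ and, for $k\geq 2$,
$$h^{(k)}_{a,b}:=\sum_{\ell\geq 1}x_\ell^k\,\xi_a^{(\ell)}\overline{\xi_b^{(\ell)}}+\gamma_2\,\delta_{k,2}\,\delta_{a,b}.$$
The series defining $h^{(k)}_{a,b}$ converges in every $L^p$. For $k=1$, this follows from \eqref{MZ} and $\sum_\ell x_\ell^2<\infty$. For $k\geq 2$, it converges absolutely, in $L^p$ and almost surely, since $\sum_\ell|x_\ell|^k<\infty$. For given $k$, the law of $h^{(k)}_{a,b}$ depends only on whether $a=b$, so
\begin{equation}\label{bounded}
\sup_{a,b\geq 1}\|h^{(k)}_{a,b}\|_p<\infty\qquad(k\geq 1,\ p\geq 2).
\end{equation}

\begin{proposition}\label{powers}
For $k\geq 1$ and $1\leq a,b\leq n$, let
$$d^{(k)}_{n,a,b}:=n^{1-k}(M_n^k)_{a,b}-h^{(k)}_{a,b}.$$
Then $\|d^{(k)}_{n,a,b}\|_p=\mathcal{O}(n^{-1/2})$ for every $p\geq 2$, with an implied constant depending only on $k$, $p$ and $\alpha$.
\end{proposition}

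\begin{proof}
We use induction on $k$, for all $p$ simultaneously. For $k=1$ the difference is zero. Assume the result for some $k\geq 1$, and fix $a,b\leq n$. Since $M_n^{k+1}=M_n^kM_n$,
$$d^{(k+1)}_{n,a,b}=\frac1n\sum_{j=1}^n d^{(k)}_{n,a,j}\,m_{j,b}+\frac1n\sum_{j=1}^n Z_j,
\qquad Z_j:=h^{(k)}_{a,j}\,m_{j,b}-h^{(k+1)}_{a,b}.$$
The first average has $L^p$ norm at most $\max_j\|d^{(k)}_{n,a,j}\|_{2p}\|m_{j,b}\|_{2p}$, which is $\mathcal{O}(n^{-1/2})$ by the induction hypothesis and \eqref{bounded}.

In the second average, $\|Z_j\|_p=\mathcal{O}(1)$ by \eqref{bounded} and H\"older's inequality, so the terms with $j\in\{a,b\}$ contribute $\mathcal{O}(1/n)$. Let $\mathcal{F}$ be the $\sigma$-algebra generated by $(\xi_a^{(\ell)},\xi_b^{(\ell)})_{\ell\geq 1}$. For $j\notin\{a,b\}$, we have
\begin{align*}
h^{(k)}_{a,j}&=\sum_{\ell\geq 1}x_\ell^k\,\xi_a^{(\ell)}\overline{\xi_j^{(\ell)}}+\delta_{k,1}\sqrt{\gamma_2}\,G_{a,j},\\
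m_{j,b}&=\sum_{\ell\geq 1}x_\ell\,\xi_j^{(\ell)}\overline{\xi_b^{(\ell)}}+\sqrt{\gamma_2}\,G_{j,b}.
\end{align*}
Apart from $\mathcal{F}$-measurable variables, $Z_j$ therefore involves only the family $\big((\xi_j^{(\ell)})_{\ell\geq 1},G_{a,j},G_{j,b}\big)$. For $j\notin\{a,b\}$, these families are independent of each other and of $\mathcal{F}$, so the corresponding $Z_j$ are independent conditionally on $\mathcal{F}$.

They are also conditionally centered. Indeed, the two series above converge in $L^2$, so the conditional expectation of their product can be computed term by term. We have $\mathbb{E}[\overline{\xi_j^{(\ell)}}\xi_j^{(\ell')}]=\delta_{\ell,\ell'}$ and $\mathbb{E}[G_{a,j}G_{j,b}]=\delta_{a,b}$, and the mixed terms vanish because $G$ is centered and independent of the $\xi$'s. Hence
$$\mathbb{E}\big[h^{(k)}_{a,j}\,m_{j,b}\,\big|\,\mathcal{F}\big]
=\sum_{\ell\geq 1}x_\ell^{k+1}\xi_a^{(\ell)}\overline{\xi_b^{(\ell)}}+\gamma_2\,\delta_{k,1}\,\delta_{a,b}=h^{(k+1)}_{a,b}.$$
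By \eqref{MZ}, the terms with $j\notin\{a,b\}$ contribute $\mathcal{O}(n^{-1/2})$ to the second average. This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the method of moments in the following form \cite[Sections 25 and 30]{Bil95}. Let $\mu_n$ and $\mu$ be finite positive measures on $\mathbb{R}$, each with compact support, such that $\int t^r d\mu_n\to\int t^r d\mu$ for all integers $r\geq 0$. Then $\int f\,d\mu_n\to\int f\,d\mu$ for every bounded Borel function $f$ which is continuous $\mu$-almost everywhere. (This is trivial if $\mu=0$, and otherwise it reduces to the case of probability measures on dividing by the total masses.)

By Proposition \ref{classification}, after enlarging the probability space if necessary, we can assume that $M$ is given by \eqref{model}. By conditioning, we can also assume that $\alpha$ is fixed. We define $\Lambda_\infty$ and $\Sigma_{\infty,a,b}$ by \eqref{limits}. They have finitely many atoms outside each neighborhood of zero, since $\sum_\ell x_\ell^2<\infty$. The mass given by $\Sigma_{\infty,a,b}$ to an atom of $\Lambda_\infty$ is a finite non-empty sum of independent variables with atomless laws. It is thus almost surely non-zero, which proves the assertion on the supports.

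For $k\geq 2$, the spectral theorem gives
\begin{align*}
\int t^k\,d\Sigma_{n,a,b}(t)&=n^{1-k}(M_n^k)_{a,b}=h^{(k)}_{a,b}+d^{(k)}_{n,a,b},\\
\int t^k\,d\Lambda_n(t)&=n^{-k}\operatorname{Tr}(M_n^k)=\frac1n\sum_{a=1}^n h^{(k)}_{a,a}+\frac1n\sum_{a=1}^n d^{(k)}_{n,a,a}.
\end{align*}
By Proposition \ref{powers} and the triangle inequality in $L^4$, the last term on each line has fourth absolute moment $\mathcal{O}(n^{-2})$. It therefore tends to zero almost surely, by the Borel--Cantelli lemma. The variables $(h^{(k)}_{a,a})_{a\geq 1}$ are i.i.d.\ and integrable, so their average tends almost surely to their mean, which is $\sum_\ell x_\ell^k+\gamma_2\delta_{k,2}$. In other words, almost surely, for all $a,b\geq 1$, all the moments of $t^2\,d\Lambda_n(t)$ and of $t^2\,d\Sigma_{n,a,b}(t)$ converge to those of
$$\sigma:=\gamma_2\,\delta_0+\sum_{\ell\geq 1}x_\ell^2\,\delta_{x_\ell}
\quad\text{and}\quad
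\sigma_{a,b}:=\gamma_2\,\delta_{a,b}\,\delta_0+\sum_{\ell\geq 1}x_\ell^2\,\xi_a^{(\ell)}\overline{\xi_b^{(\ell)}}\,\delta_{x_\ell},$$
respectively. These measures are compactly supported, and almost surely of finite total variation. We fix an outcome for which all this holds; the rest of the proof is deterministic.

Let $I$ be an interval as in the theorem, and let $f(t)=t^{-2}$ for $t\in I$ and $f(t)=0$ otherwise. Since $I$ is at positive distance from zero, $f$ is bounded. Its discontinuities lie on the boundary of $I$, which does not meet $\{0\}\cup\{x_\ell,\ \ell\geq 1\}$. The method of moments then gives
$$\Lambda_n(I)=\int f(t)\,t^2\,d\Lambda_n(t)\underset{n\to\infty}{\longrightarrow}\int f\,d\sigma=\Lambda_\infty(I).$$

For the complex measures $\Sigma_{n,a,b}$, we reduce to positive measures by polarization. Let $\omega\in\{1,i,-1,-i\}$ and $v=e_a+\omega e_b$, where $e_1,\dots,e_n$ is the canonical basis of $\mathbb{C}^n$. The measures
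\begin{align*}
\Sigma_{n,a,a}+\Sigma_{n,b,b}+\omega\Sigma_{n,a,b}+\overline{\omega}\Sigma_{n,b,a}
&=\sum_{\lambda\in\operatorname{Spec}(M_n)}n\,\|\Pi_{n,\lambda}v\|^2\,\delta_{\lambda/n},\\
\sigma_{a,a}+\sigma_{b,b}+\omega\sigma_{a,b}+\overline{\omega}\sigma_{b,a}
&=\gamma_2\|v\|^2\delta_0+\sum_{\ell\geq 1}x_\ell^2\,\big|\xi_a^{(\ell)}+\overline{\omega}\xi_b^{(\ell)}\big|^2\,\delta_{x_\ell}
\end{align*}
are positive, and the moments of $t^2$ times the first converge to those of the second. The integrals of $f$ therefore converge too. Multiplying by $\overline{\omega}/4$ and summing over the four values of $\omega$, we get
$$\Sigma_{n,a,b}(I)=\int f(t)\,t^2\,d\Sigma_{n,a,b}(t)\underset{n\to\infty}{\longrightarrow}\int f\,d\sigma_{a,b}=\Sigma_{\infty,a,b}(I).$$
This proves Theorem \ref{main}. \qed

\begin{remark}
Taking for $f$ any bounded continuous function, the same argument shows that $t^2\,d\Sigma_{n,a,b}(t)$ converges weakly to $\sigma_{a,b}$ on the whole real line, almost surely. The Gaussian component appears in this limit as an atom at zero.

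Moreover, the proof of the convergence uses neither unitary invariance nor the Gaussian distribution. It applies to \eqref{model} whenever the $\xi_a^{(\ell)}$ are i.i.d.\ and centered, with variance one and finite moments of all orders, and $G$ is an independent Wigner matrix whose entries are centered, have finite moments of all orders, and have variance one off the diagonal.
\end{remark}

\end{document}
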